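\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\cu}{curl}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\qt}{\tilde q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Hyperbolic heat conduction in general domains]{Navier-Stokes equations with hyperbolic heat conduction in general 3-d domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible Navier-Stokes equations with the Cattaneo-Christov law in an arbitrary smooth bounded or exterior domain of $\R^3$. Small data generate global solutions, uniformly in the relaxation time and the bulk viscosity. Neither symmetry nor a well-prepared heat flux is required. For spherically symmetric data we also obtain uniformity in the shear viscosity, and we show that without symmetry this uniformity fails in every domain. The relaxation limit holds for all times with the optimal rate.\\
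{\bf Keywords}: Initial boundary value problem; Cattaneo-Christov law; characteristic boundary; initial layer; relaxation limit\\
{\bf AMS classification code}: 35M13; 35Q35
\end{abstract}
\maketitle

\section{Introduction}

A viscous, heat-conducting gas in a domain $\Omega\subset\R^3$ obeys the balance laws
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\di(\rho u)=0,\\
(\rho u)_t+\di(\rho u\otimes u)+\nabla p=\di S,\\
(\rho\mathcal E)_t+\di(\rho u\mathcal E+pu+q-Su)=0.
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\theta$ the temperature, $p=R\rho\theta$ the pressure and $\mathcal E=\frac12|u|^2+e$ the specific energy. The stress is
\[
S=\mu h(\theta)\big(\nabla u+\nabla u^T-\tfrac23\di u\,I\big)+\lambda l(\theta)\di u\,I ,
\]
and the heat flux satisfies Cattaneo's law \cite{Ca} in the objective form of Christov \cite{Ch},
\begin{equation}\label{CC}
\tau g(\theta)\rho\big(q_t+u\cdot\nabla q-q\cdot\nabla u+(\di u)q\big)+q+\kappa(\theta)\nabla\theta=0 .
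\end{equation}
As in \cite{CHO,HR}, the internal energy depends on $q$:
\begin{equation}\label{en}
e=C_v\theta+a(\theta)|q|^2,\qquad a=Z/\theta-Z'/2,\qquad Z=\tau g/\kappa .
\end{equation}
The constants $R,C_v$ are positive. The functions $g,h,l,\kappa$ are smooth, positive and equal to $1$ at $\theta=1$. Throughout, $0<\tau\le1$, $0<\mu\le 1$ and $0\le\lambda\le1$.

For $\tau=0$ one obtains the Navier-Stokes-Fourier system, which Matsumura and Nishida \cite{MN} solved globally for small data in domains with boundary. For $\tau>0$, variants of the Cauchy problem were treated in \cite{HR16,LTZ,CKX}. In particular, Crin-Barat, Kawashima and Xu \cite{CKX} allow ill-prepared data and obtain the relaxation limit with rate $\sqrt\tau$.

The results known to us in the presence of a boundary involve only one space variable. Models with a relaxed stress are studied in \cite{HL,HZ} on an interval and in \cite{HY} under spherical symmetry. The closest work is that of Hu and Racke \cite{HR}. They solve \eqref{sys}--\eqref{en} globally, uniformly in $\tau,\mu,\lambda$, for small data subject to two restrictions. The data are spherically symmetric, on $\{|x|>1\}$ or $\{1<|x|<2\}$, and they are well prepared: $\|q_0+\kappa(\theta_0)\nabla\theta_0\|_{H^1}=O(\sqrt\tau)$. We remove both restrictions and determine which of the three uniformities survive.

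Let $\Omega$ be a bounded or exterior domain with smooth compact boundary $\Gamma\neq\emptyset$ and outer normal $n$. We use the unknowns
\[
\sigma=\ln\rho,\qquad \phi=\int_1^\theta\kappa(s)\,ds,\qquad v=(\sigma,u,\phi),\qquad U=(v,q),
\]
so that $v$ is comparable to $(\rho-1,u,\theta-1)$. We prescribe
\begin{equation}\label{bc}
U|_{t=0}=U_0,\qquad u|_\Gamma=0,\qquad q\cdot n|_\Gamma=0 .
\end{equation}
For symmetric fields these are the conditions of \cite{HR}. In general $\Gamma$ is characteristic for the $(\theta,q)$-system, which is not the case under symmetry.

\begin{assumption}[of order $m$]\label{ass}
The derivatives $U^{(j)}=\partial_t^jU(0)$, computed recursively from the equations, belong to $H^{m-j}$ for $0\le j\le m$. For $j\le m-1$ they satisfy $u^{(j)}=0$ and $q^{(j)}\cdot n=0$ on $\Gamma$.
\end{assumption}

Write $\|\cdot\|$ and $\|\cdot\|_j$ for the norms of $L^2(\Omega)$ and $H^j(\Omega)$. With $\ep=\sqrt\tau$, $\partial_0=\ep\partial_t$ and $\partial=(\partial_0,\nabla)$, put
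\begin{gather*}
[f]_1=\|f\|+\|\partial f\|+\ep\|\partial^2f\|,\qquad [f]_0=\|f\|+\ep[f]_1,\\
[f]_2=[f]_1+[\nabla f]_1,\qquad [f]_*=\|f\|_1+\ep[f]_2 .
\end{gather*}
At $\ep=0$, $[f]_j$ reduces to the $H^j$ norm. The energy and the dissipation are
\begin{align*}
E(t)&=[v]_2+[v_t]_0+[q]_*,\\
\D(t)&=[v_t]_1+[\nabla v]_1+[\nabla u]_2+[\nabla u_t]_0+\|\nabla\phi\|_2+[q]_2 .
\end{align*}
Let $\Omega_T=(0,T)\times\Omega$ and $\X^m_T=\bigcap_{k\le m}C^k([0,T];H^{m-k})$. A solution is \emph{of class $m$} if $U\in\X_T^m$ and $\nabla u\in H^m(\Omega_T)$ on each compact time interval of existence. Our main result is the following.

\begin{theorem}\label{main}
For every $\Omega$ and $\mu$ there are $\epsilon_0,C>0$, independent of $\tau$ and $\lambda$, with the following property. If Assumption \ref{ass} holds with $m=3$ and $E(0)\le\epsilon_0$, then \eqref{sys}--\eqref{bc} has a unique global solution of class $3$, and
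\begin{equation}\label{est}
\sup_{t\ge0}E(t)^2+\int_0^\infty\D(t)^2dt\le CE(0)^2 .
\end{equation}
If $\Omega$ is bounded and
\begin{equation}\label{norm}
\int_\Omega(\rho_0-1)\,dx=\int_\Omega(\rho_0\mathcal E_0-C_v)\,dx=0,
\end{equation}
then $E(t)\le Ce^{-t/C}E(0)$. Finally, if
\[
I_0=\|v_0\|_2+\|q_0\|_1+\tau^2\|U_0\|_6\le\epsilon_0/C,
\]
then $U^{(j)}\in H^{3-j}$ for $j\le3$, and $E(0)\le CI_0$.
\end{theorem}

Thus, for bounded smooth compatible data and small $\tau$, only $\|v_0\|_2+\|q_0\|_1$ has to be small. The failure of Fourier's law at $t=0$ is carried by the initial layer
\begin{equation}\label{layer}
q^I=(q_0+\nabla\phi_0)\exp\Big(-\int_0^t\frac{ds}{\tau\rho g(\theta)}\Big),\qquad \qt=q-q^I .
\end{equation}
In the setting of \cite{HR} we obtain all three uniformities without well-prepared data.

\begin{theorem}\label{rad}
Let $\Omega=\{|x|>1\}$ or $\{1<|x|<2\}$. There are $\epsilon_0,C>0$, independent of $\tau,\mu,\lambda$, with the following property. If $U_0$ is spherically symmetric, Assumption \ref{ass} holds with $m=2$, and $I_1=\|v_0\|_3+\|q_0\|_2\le\epsilon_0$, then there is a unique global symmetric solution of class $2$, and
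\[
\sup_{t\ge0}E_s^2+\int_0^\infty\D_s^2\,dt\le CI_1^2 .
\]
Here $\nu=\frac43\mu+\lambda$ and
\[
E_s=\|U\|_2+\|(v_t,\ep\qt_t)\|_1,\qquad \D_s=\|(\nabla v,v_t,\qt_t,\sqrt\nu\,\nabla u_t)\|_1+\|q\|_2 .
\]
\end{theorem}

All data admitted in \cite{HR} are covered. (The functionals of \cite{HR} also contain second time derivatives, which we do not track.) The next result shows that, without symmetry, $C$ in \eqref{est} must depend on $\mu$, however small $\epsilon_0$ is chosen. It applies in particular to the two domains above.

\begin{theorem}\label{neg}
For every $\Omega$, $\tau$ and $\lambda$ there is $\sigma_*\in C_c^\infty(\Omega)$ with the following property. Let $\mu_j\to0$, $\lambda_j\to\lambda$ and $0<\delta_j\to0$. Let $U_j$ be global solutions of class $3$ with viscosities $\mu_j,\lambda_j$ and data $\delta_j(\sigma_*,0,0,0)$. Then $\delta_j^{-1}\sup_{t\ge0}\|U_j(t)\|_2\to\infty$.
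\end{theorem}

Our last result concerns the relaxation limit.

\begin{theorem}\label{rel}
Fix $\mu,\lambda$. Let $U^\tau$ be solutions from Theorem \ref{main}, satisfying \eqref{norm} if $\Omega$ is bounded, and let $v_0^\tau\to\bar v_0$ in $L^2$ as $\tau\to0$. Then the Navier-Stokes-Fourier system with $\bar u|_\Gamma=0$, $\partial_n\bar\theta|_\Gamma=0$ and data $\bar v_0$ has a strong solution $\bar v\in L^\infty(0,\infty;H^2)$ such that
\[
\sup_{t\ge0}\|v^\tau-\bar v\|+\|\qt^\tau+\kappa(\bar\theta)\nabla\bar\theta\|_{L^2(0,\infty;L^2)}\le C\big(\tau+\|v_0^\tau-\bar v_0\|\big).
\]
The order $\tau$ is optimal.
\end{theorem}

Two limitations should be noted. Theorem \ref{main} asks for more regularity and one more compatibility condition than \cite{HR}, because we work with Lipschitz solutions in three variables. Theorem \ref{neg} concerns the estimate; whether the threshold for mere global existence must depend on $\mu$ is left open.

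Recovering space derivatives from time derivatives and a curl equation is classical for the Euler equations \cite{BV,Sch}. Weighting the highest derivatives by $\sqrt\tau$ is in the spirit of \cite{CKX}. For the density we replace the tangential estimates of \cite{MN} by an ordinary differential equation on $\Gamma$, obtained from a device of Crouzeix \cite{Cr} for the Stokes problem.

Section 2 contains the local theory and Section 3 the a priori estimates. The four theorems are proved in Section 4. We write $(\cdot,\cdot)$ for the scalar product of $L^2$, $L^pH^j$ for $L^p(0,T;H^j)$, and $\|f\|_{(m)}=\sum_{k\le m}\|\partial_t^kf\|_{m-k}$. The symbol $\ls$ hides constants with the uniformity claimed in the theorem under discussion.

\section{Local well-posedness}

Put $D=\partial_t+u\cdot\nabla$, $d=\di u$, $L=\mu\Delta+(\nu-\mu)\nabla\di$, $a_0=a/\tau$, and
\[
M=q\cdot\nabla u-dq,\qquad \alpha=\rho e_\theta/\kappa,\qquad\beta=\rho g,\qquad b=\alpha u-2a_0q/g .
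\]
Eliminating $Dq$ from $\rho De+pd+\di q=S:\nabla u$, we obtain
\begin{equation}\label{S}
\begin{cases}
D\sigma+d=0,\\
u_t-Lu+R\nabla(\sigma+\phi)=F_2,\\
\alpha\phi_t+b\cdot\nabla\phi+Rd+\di q=F_3,\\
\tau\beta Dq+q+\nabla\phi=\tau\beta M,
\end{cases}
\end{equation}
where $F_3=(R-p)d-2\tau a_0\rho\,q\cdot M+S:\nabla u+2a_0|q|^2/g$. Let $c$ denote any smooth tensor-valued function of $y=(v,\tau q\otimes q)$, and $c_0$ one that vanishes at $y=0$. Then
\begin{equation}\label{F}
F_2=c_0\nabla^2u+c_0\nabla v+c\nabla\phi\nabla u,\qquad F_3=c_0\nabla u+c\nabla u\nabla u+cqq .
\end{equation}
On $\Gamma$ we have $M\cdot n=0$, so $\eqref{S}_4$ gives $\partial_n\phi=0$. We use the standard elliptic regularity estimates
\begin{align}
\|w\|_{j+1}&\ls\|\di w\|_j+\|\cu w\|_j+\|w\|&&\text{if }w\cdot n|_\Gamma=0,\label{E1}\\
\|\nabla w\|_{j+1}&\ls\|Lw\|_j+\|\nabla w\|&&\text{if }w|_\Gamma=0,\label{E2}\\
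\|\nabla\psi\|_{j+1}&\ls\|\Delta\psi\|_j+\|\psi\|_{H^{j+3/2}(\Gamma)/\R}+\|\nabla\psi\|.\label{E3}
\end{align}

\begin{theorem}\label{loc}
Let Assumption \ref{ass} hold with $m=3$, or with $m=2$ in the symmetric setting of Theorem \ref{rad}. There is $\delta_0>0$ such that $\|(v_0,\ep q_0)\|_2\le\delta_0$ implies the existence of a unique solution of class $m$ on some interval $[0,T]$. The number $\delta_0$ is independent of $\tau,\lambda$, and in the symmetric case of $\mu$. The time $T$ depends only on the parameters and on a bound for $\|U(0)\|_{(m)}$.
\end{theorem}

We first solve a linear problem for $W=(\phi,Q)$:
\begin{equation}\label{lin}
\alpha\phi_t+b\cdot\nabla\phi+\di Q=f_1,\qquad \tau GQ_t+\nabla\phi=f_2,\qquad Q\cdot n|_\Gamma=0 .
\end{equation}

\begin{lemma}\label{linl}
Let $B=(\alpha-C_v,b,G-I)\in H^3(\Omega_T)\cap C^1([0,T];H^{7/4})$ and $G-I\in C([0,T];H^3)$. Suppose that $\alpha\ge C_v/2$, $b\cdot n|_\Gamma=0$, $G=G^T$, and that $\sup_t\|G-I\|_2$ is smaller than a constant depending only on $\Omega$. Let $f\in H^3(\Omega_T)$, $W_0\in H^3$ and $Q^{(j)}\cdot n|_\Gamma=0$ for $j\le2$. Then \eqref{lin} has a unique solution $W\in\X_T^3$, and
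\begin{equation}\label{line}
\|W(t)\|_{(3)}\le C_0e^{C_0\int_0^t\|B\|_{(3)}}\Big(\|W(0)\|_{(3)}+\|f(0)\|_{(2)}+\int_0^t\|f\|_{(3)}\Big)
\end{equation}
for $T\le1$, where $C_0$ depends only on $\tau$ and $\sup_t\|B\|_{(2)}$.
\end{lemma}

\begin{proof}
Step 1: Time regularity. Write \eqref{lin} as $W_t+\mathcal A(t)W=\hat f$ in $L^2$, with the fixed domain
\[
\mathcal V=\{\phi\in H^1,\ Q,\di Q\in L^2,\ Q\cdot n|_\Gamma=0\}.
\]
For large $k$ the operator $\mathcal A(t)+k$ is accretive for the scalar product with weight $\mathrm{diag}(\alpha,\tau G)$. It is onto, since eliminating $Q$ gives a coercive Neumann problem. The weight is Lipschitz in $t$, so the family $\mathcal A(t)$ is stable.

Kato's theorem (\cite{Ka}; \cite[Ch.~5, Theorems 4.8, 5.3]{Pa}) states that a stable family of generators with constant domain, strongly $C^1$ in $t$, has a unique solution in $C^1L^2\cap C\mathcal V$ for $W_0\in\mathcal V$ and $\hat f\in C^1L^2$.

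Inserting the second equation of \eqref{lin} into the first gives $NW_t+\mathcal A_0W=f'$, with an invertible matrix $N$ and $\mathcal A_0W=(\di Q,\nabla\phi)$. Hence $W_t$ obeys the same energy estimate as $W$, up to bounded terms, and Kato's result extends to $\hat f\in W^{1,1}L^2$. The equation for $V=W_{tt}$ is
\begin{equation}\label{V}
NV_t+\mathcal A_0V=f'_{tt}-2N_tV-N_{tt}W_t,\qquad V(0)=W^{(2)}\in\mathcal V,
\end{equation}
where $W_t=W^{(1)}+\int_0^tV$. If $B$ is smooth in $t$ with values in $H^3$, we solve \eqref{V} by Picard iteration and integrate twice. This gives $W\in C^3L^2\cap C^2\mathcal V$.

Step 2: Space regularity. Let $\mathbb P$ be the Helmholtz projection. If $w\cdot n|_\Gamma=0$ and $\di w,\cu(Gw)\in H^{j-1}$ with $1\le j\le3$, then by \eqref{E1} the right side of
\[
w-\mathbb P(I-G)w=(1-\mathbb P)w+\mathbb P(Gw)
\]
lies in $H^j$. The operator $\mathbb P(I-G)$ is a contraction on $L^2$, $H^1$ and $H^2$. It is also one on $H^3$, for the norm $\|\cdot\|_3+k\|\cdot\|_2$ with $k$ large. Hence $w\in H^j$.

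Since $\tau\cu(GQ_t)=\cu f_2$, this observation and \eqref{lin} give successively
\[
Q_t,\,Q_{tt}\in CH^1,\quad \phi_t\in CH^2,\quad Q_t\in CH^2,\quad\phi\in CH^3,\quad \di Q\in CH^2 .
\]
For $\mathcal CQ=\sum_ie_i\times G\partial_iQ$ we have
\begin{equation}\label{C}
\partial_t\mathcal CQ=\tau^{-1}\cu f_2+\sum_ie_i\times(G_t\partial_iQ-\partial_iG\,Q_t).
\end{equation}
Thus $\mathcal CQ\in CH^2$, so $\cu(GQ)\in CH^2$ and $Q\in CH^3$. Only this last sentence uses $G-I\in CH^3$.

Step 3: The estimate. For $j=1,2,3$ we bound $\|\partial_t^{3-j}W\|_j$ in terms of $\|\partial_t^{4-j}W\|_{j-1}$, using \eqref{lin} and \eqref{E1} with $\cu Q$ replaced by $\mathcal CQ$. The error $(G-I)\nabla\partial_t^{3-j}Q$ is absorbed. Terms with a time derivative on $B$ are at most $\eta\|W\|_{(3)}+C_0(\eta)\|W\|_{(2)}$ by interpolation; for instance $\|G_{tt}Q_t\|\le C\|G_{tt}\|\|Q_t\|_{7/4}$. Therefore
\[
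\|W\|_{(3)}\le C_0\big(\|\partial_t^3W\|+\|\mathcal CQ\|_{(2)}+\|W\|_{(2)}+\|f\|_{(2)}\big).
\]
Each term on the right is at most $C_0$ times the sum of its initial value and $\int_0^t\big((1+\|B\|_{(3)})\|W\|_{(3)}+\|f\|_{(3)}\big)$. For the first term this is the energy estimate, applied to time difference quotients of $W_{tt}$. For the second it follows from \eqref{C}. Gronwall's inequality gives \eqref{line}.

Step 4: General $B$. We mollify $B$ in $t$ and restore compatibility as in \cite{RM}. The defect in $Q^{(1)}\cdot n=0$ is $o(1)$ in $H^{3/2}(\Gamma)$. It is removed by changing $\partial_n\phi_0$ while keeping $\phi_0|_\Gamma$. The defect in $Q^{(2)}\cdot n=0$ is then $o(1)$ in $H^{1/2}(\Gamma)$. It is removed by changing $\partial_n^2Q_0\cdot n$ while keeping $Q_0$ and $\partial_nQ_0$ on $\Gamma$. Both corrections are $o(1)$ in $H^3$.

By \eqref{line} we obtain a weak limit $W$ with $\|W\|_{(3)}\in L^\infty(0,T)$. The right side of \eqref{V} then lies in $W^{1,1}L^2$. By uniqueness $V\in C^1L^2\cap C\mathcal V$, and Step 2 gives $W\in\X_T^3$.
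\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Step 1: Lagrangian form. Let $m=3$. We pass to the coordinates of the flow of $u$, which fixes $\Gamma$ pointwise. Let $F=I+\int_0^t\nabla u$ be its gradient, $J=\det F$, and let $Q=JF^{-1}q$ be the Piola transform of $q$. The bracket in \eqref{CC} equals $J^{-1}FQ_t$. Moreover $\di q$ becomes $J^{-1}\di Q$, $Q\cdot n=q\cdot n$ on $\Gamma$, and $\sigma=\sigma_0-\ln J$. With $w=(\sigma_0,F-I,\phi)$, the system becomes
\begin{equation}\label{par}
u_t-Lu=\mathcal F:=c_0(w)\nabla^2u+c(w)\nabla w+c(w)\nabla w\nabla u,\qquad u|_\Gamma=0,
\end{equation}
together with \eqref{lin}. There $\alpha$ is replaced by $J\alpha$, and
\begin{gather*}
b=-2a_0Q/g,\qquad G=\beta F^TF/J,\qquad f_2=-F^TFQ/J,\\
f_1=c(w,Q)(\nabla u,\nabla u\nabla u,QQ).
\end{gather*}
Since $F-I\in\X_T^3$, the transformation preserves the solution class. It also preserves Assumption \ref{ass}.

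Step 2: Iteration. Let $\mathcal K$ consist of the pairs $(u,W)$ that satisfy the boundary conditions, have the prescribed initial derivatives up to order two, and obey
\[
\sup_t\|(u,W)\|_{(3)}+\|\nabla u\|_{H^3(\Omega_T)}\le M_0 .
\]
We insert such a pair into $\mathcal F$, $f$ and the coefficients, and solve the linear problems. For small $T$ the function $w$ stays $O(\delta_0)$ in $H^2$, so Lemma \ref{linl} applies.

Multiplication maps $H^2\times H^{\pm1}$ into $H^{\pm1}$ and $L^2\times H^1$ into $H^{-1}$. Hence
\[
\|\mathcal F\|_{H^2(\Omega_T)}+\|\partial_t^3\mathcal F\|_{L^2H^{-1}}\le C\delta_0M_0+C(M_0)T^{1/2},\qquad \|f\|_{H^3(\Omega_T)}\le C(M_0).
\]
We apply the parabolic energy estimate to $\partial_t^ku$, $k\le3$, and use \eqref{E2} and \eqref{line}. The new pair has norm at most $C_1+C\delta_0M_0+C(M_0)T^{1/2}$, where $C_1$ depends only on the data. So $\mathcal K$ is invariant if $\delta_0$ is small, $M_0$ is large and $T$ is small.

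To see that $\mathcal K\ne\emptyset$, apply elliptic regularity to \eqref{par} and its first two time derivatives at $t=0$. This gives $u^{(j)}\in H^{4-j}$ for $j\le2$. The trace theorem \cite[Ch.~4, Theorem 2.3]{LM} provides $(u,W)\in H^{9/2}(\Omega_1)\times H^{7/2}(\Omega_1)$ with the required initial and boundary values. The linear problems can be solved for this pair, and the result lies in $\mathcal K$ for large $M_0$.

Step 3: Convergence. Measure differences in the norm $\sup_t\|(u,W)\|+\|\nabla u\|_{L^2L^2}$. The differences of $\mathcal F$ in $L^2H^{-1}$, and of the inhomogeneous terms of \eqref{lin} in $L^1L^2$, carry the factor $C\delta_0+C(M_0)T^{1/2}$. So the map is a contraction, which also proves uniqueness.

The limit obeys the bounds defining $\mathcal K$. The linear parabolic theory gives $u\in\X_T^3$, and Step 4 of Lemma \ref{linl} gives $W\in\X_T^3$. Here $G-I\in CH^3$ is available when it is needed, because $\phi\in CH^3$ is obtained first.

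Step 4: Symmetric data. For symmetric functions on $\{|x|\ge1\}$, $H^1$ is an algebra contained in $L^\infty$. Thus the proof applies with all orders of differentiation lowered by one, and the curl is not needed. Here $L=\nu\Delta$, and the coefficient of $\nabla^2u$ in $\mathcal F$ has the form $\nu c_0$. Rescaling time by $\nu$ shows that $\delta_0$ does not depend on the viscosities.
\end{proof}

\section{A priori estimates}

Put
\begin{gather*}
\Lambda=\tau\partial_t,\qquad P_k=\Lambda^k\partial_t,\qquad \ell(t)=\ep^{-1}e^{-t/2\tau}E(0),\\
\D_*=\D+\ell+\sum_{k\le2}\|P_k\qt\| .
\end{gather*}

\begin{proposition}\label{pro}
There is $\delta_*>0$, independent of $\tau,\lambda,T$, such that every solution of class $3$ on $[0,T]$ with $\delta:=\sup_{[0,T]}E\le\delta_*$ satisfies
\[
Y:=\delta+\|\D_*\|_{L^2(0,T)}\ls E(0).
\]
\end{proposition}

It suffices to prove $Y\ls K$, where $K^2=E(0)^2+\delta Y^2$. For a function of time, or an $L^2$-valued one, set
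\[
\la f\ra=\|f\|_{L^2(0,T)}+\ep\|f\|_{L^\infty(0,T)} .
\]
Thus $\la\ell\ra\ls E(0)$ and $\la[q]_2\ra\ls Y$. We often use
\begin{equation}\label{tr}
\begin{gathered}
\sup\|f\|^2\le\|f(0)\|^2+2\|f\|_{L^2L^2}\|f_t\|_{L^2L^2},\\
\la f\ra\ls\ep\|f(0)\|+\|(f,\Lambda f)\|_{L^2L^2}.
\end{gathered}
\end{equation}
Directly from the definitions,
\begin{align}
[\nabla f]_1&\ls\|\nabla f\|_1+\ep\|\nabla f\|_2+\ep[f_t]_1,\label{I1}\\
[f_t]_0&\ls\sum_{k\le2}\|P_kf\|+\ep\|\nabla f_t\|+\tau\|\partial\nabla f_t\|\ls\sum_{k\le2}\|P_kf\|+[\nabla f]_1.\label{I2}
\end{align}

\begin{lemma}\label{prod}
For $j\in\{0,1,2,*\}$ we have
\begin{equation}\label{P}
\begin{gathered}
{[AB]_j}\ls[A]_2[B]_j,\qquad[AB]_0\ls[A]_1[B]_1,\\
[AB]_1\ls[A]_*[B]_2+[A]_2[B]_* .
\end{gathered}
\end{equation}
With $[B]_\flat=\min\{[B]_1,[B]_*\}$ and $i+j\le k\le2$, we have
\begin{equation}\label{T}
\ep\|\Lambda^iA\,\Lambda^jB\|\ls[A]_0[B]_\flat,\qquad \int_\Omega|\Lambda^iA\,\Lambda^jB\,\Lambda^kz|\ls[A]_0[B]_\flat[z]_1 .
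\end{equation}
\end{lemma}

\begin{proof}
We use $\|AB\|\ls\|A\|_r\|B\|_{2-r}$ for $r=0,1,2$, together with
\[
[A]_1\gtrsim\|A\|_1+\ep\|\partial A\|_1,\qquad [A]_2\simeq\|A\|_1+\|\partial A\|_1+\ep\|\partial^2A\|_1 .
\]
Then \eqref{P} follows from Leibniz' rule. A product in which both factors are differentiated, or in which a factor measured in $[\,\cdot\,]_2$ is differentiated, is estimated with $r=1$. The remaining ones are estimated with the undifferentiated factor in $H^2$.

For \eqref{T}, note that $\ep^r\|\Lambda^iA\|_r\ls[A]_0$ if $i+r\le2$, and that $\ep\|B\|_2+\|\Lambda B\|_1\ls[B]_\flat$. This settles $j=0$ with $r=0$, and $j=1$ with $r=1$. For $j=2$ use $\|\Lambda^2B\|\ls\ep[B]_1$ with $r=2$, or $\|\Lambda^2B\|_1\ls[B]_*$ with $r=1$. The trilinear estimate follows for $k\ge1$ from $\|\Lambda^kz\|\ls\ep[z]_1$. For $k=0$ it is H\"older's inequality.
\end{proof}

With $H=M-u\cdot\nabla q$ we rewrite \eqref{S} as
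\begin{equation}\label{N}
\begin{cases}
\sigma_t+d=N_1:=-u\cdot\nabla\sigma,\\
u_t-Lu+R\nabla(\sigma+\phi)=N_2:=F_2,\\
C_v\phi_t+Rd+\di q=N_3:=F_3-(\alpha-C_v)\phi_t-b\cdot\nabla\phi,\\
\Lambda q+q+\nabla\phi=N_4:=(1-\beta)\Lambda q+\tau\beta H.
\end{cases}
\end{equation}
Since $\beta\Lambda q^I=-q^I$, we also have
\begin{equation}\label{qt}
\tau\beta\qt_t+\qt+\nabla\phi=\tau\beta H,\qquad \qt(0)=-\nabla\phi_0,\qquad\qt\cdot n|_\Gamma=0 .
\end{equation}

\begin{lemma}\label{non}
Multiplication by $c$ is bounded in each norm $[\,\cdot\,]_j$, and
\begin{gather}
[c_0]_2+[c_t]_0\ls E,\qquad[c_t]_1+[\nabla c]_1\ls\D,\qquad[H]_1\ls E[q]_2,\label{c}\\
[(N_1,N_2,N_3)]_1\ls E\D,\qquad[(N_1,N_3)]_0+\|N_2\|+\|N_4\|_1\ls E^2,\label{n1}\\
\|N_4\|_1+\|\partial N_4\|_1\ls E[q]_2,\label{n2}\\
\sum_{i\le2}\|\Lambda^i(cq^I)\|_1+\ep\sum_{i\le1}\|\Lambda^i(cq^I)\|_2\ls\ep\ell,\label{ql}\\
[\qt_t]_0\ls\sum_{k\le2}\|P_k\qt\|+[q]_2+\ell.\label{qt0}
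\end{gather}
\end{lemma}

\begin{proof}
By \eqref{P}, $[y]_2\ls E$ and $[\nabla y]_1\ls\D$. The chain rule gives $[c_0]_2\ls[y]_2$, and the bound for $H$ follows from \eqref{P}. Further,
\[
[qq]_1+[q\nabla\phi]_1\ls E[q]_2,\qquad\|qq\|+\|q\nabla\phi\|\ls E^2 .
\]
The last component of $y_t$ has the form $q\Lambda q$, and $\Lambda q=\tau H-(q+\nabla\phi)/\beta$. Hence $[y_t]_1\ls\D$ and $[y_t]_0\ls E$, which proves \eqref{c}.

Now use \eqref{F}, \eqref{P} and
\[
N_3=c_0(\phi_t,\nabla v)+c(\nabla u\nabla u,q\nabla\phi,qq).
\]
This gives the bounds for $N_1,N_2,N_3$. For $N_4$ use
\[
\|\Lambda q\|_1\ls\ep[q]_2,\qquad \|\partial\Lambda q\|_1\ls[q]_2,\qquad \tau\|\partial(\beta H)\|_1\ls\ep[\beta H]_1 .
\]

In the Banach algebra $\R+H^2$, the exponential in \eqref{layer} has norm at most $Ce^{-(1-C\delta)t/\tau}$. So $\|q^I\|_1+\ep\|q^I\|_2\ls\ep\ell$. Then \eqref{ql} follows from $\Lambda q^I=-q^I/\beta$, $\|\Lambda c\|_2\ls1$ and $\|\Lambda^2c\|_1\ls\ep$. Note that \eqref{ql} also covers $\Lambda^{i+1}q^I$. Finally, \eqref{I2} and \eqref{ql} give \eqref{qt0}.
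\end{proof}

\begin{lemma}\label{l0}
We have $\sup\|(v,\ep q)\|+\|(\nabla u,q)\|_{L^2L^2}\ls K$.
\end{lemma}

\begin{proof}
We use the entropy of \cite{CHO,HR},
\[
s=C_v\ln\theta-R\ln\rho+A|q|^2,\qquad A=\frac a\theta-\frac Z{2\theta^2}.
\]
Since $(Z/2\theta^2)'=-a/\theta^2$, we have $\theta^{-1}D(a|q|^2)=D(A|q|^2)+Z\theta^{-2}q\cdot Dq$. Hence
\[
\rho Ds+\di\frac q\theta=\frac{S:\nabla u}\theta+\frac{|q|^2}{\kappa\theta^2}-\frac{\rho Z}{\theta^2}\,q\cdot M .
\]
The function $\eta=\rho(\mathcal E-s-C_v)-R(\rho-1)$ is comparable to $|v|^2+\tau|q|^2$, because $a-A=\tau/2$ at $\theta=1$. By \eqref{sys} and \eqref{bc},
\[
\frac d{dt}\int\eta+\int\Big(\frac{S:\nabla u}\theta+\frac{|q|^2}{\kappa\theta^2}\Big)=\int\frac{\rho Z}{\theta^2}\,q\cdot M\ls E\D^2 .
\]
It remains to note that $\int S:\nabla u/\theta\ge(\mu-C\delta)\|\nabla u\|^2$.
\end{proof}

\begin{lemma}\label{l1}
For $k=0,1,2$ we have $\sup\|P_kv\|+\|\nabla P_ku\|_{L^2L^2}+\la P_k\qt\ra\ls K$.
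\end{lemma}

\begin{proof}
Applying $P_k$ to \eqref{S} and \eqref{qt} gives
\begin{align*}
DP_k\sigma+\di P_ku&=R_1,\\
(\partial_t-L)P_ku+R\nabla P_k(\sigma+\phi)&=P_kF_2,\\
(\alpha\partial_t+b\cdot\nabla)P_k\phi+R\di P_ku+\di P_k\qt&=R_3,\\
\tau\beta DP_k\qt+P_k\qt+\nabla P_k\phi&=R_4,
\end{align*}
where
\begin{align*}
R_1&=-[P_k,u]\cdot\nabla\sigma,\\
R_3&=P_k(F_3-\di q^I)-[P_k,\alpha]\phi_t-[P_k,b]\cdot\nabla\phi,\\
R_4&=\Lambda^{k+1}(\beta M)-\beta u\cdot\nabla\Lambda^{k+1}q^I-\tau[P_k,\beta]\qt_t-\tau[P_k,\beta u]\cdot\nabla q .
\end{align*}
A commutator $[P_k,A]B$ is a combination of the products $\Lambda^iA_t\,\Lambda^jB$ with $i+j=k$.

We test with $P_k(R\sigma,u,\phi,\qt)$. For $k=2$ this is done on time difference quotients of the system with $k=1$. The coupling terms cancel, and there are no boundary terms since $b\cdot n=0$.

Call a pair $(A,B)$ \emph{good} if $[A]_0[B]_\flat\ls E\D_*$. By \eqref{T}, a good pair contributes $O(E\D_*^2)$ when tested against $P_kv$. We verify goodness with Lemma \ref{non}.

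\emph{First equation.} The term $R_1$ and the transport term give the good pairs $(u_t,\nabla\sigma)$ and $(\sigma_t,d)$.

\emph{Second equation.} The derivative $\partial_tF_2$ contains the good pairs
\[
(c_t,\nabla^2u),\quad(c_t,\nabla v),\quad(c_t,\nabla\phi\nabla u),\quad(\nabla u_t,c\nabla\phi).
\]
Its other terms are $B\nabla A=\nabla(AB)-A\nabla B$, where $(A,B)$ is $(\nabla u_t,c_0)$, $(v_t,c_0)$ or $(\phi_t,c\nabla u)$. In each case $[A]_0[B]_2\ls E\D$. So $(A,\nabla B)$ is good. The gradient term contributes at most $[AB]_0\|\nabla P_ku\|\ls E\D^2$.

\emph{Third equation.} Split $q_t=\qt_t+q_t^I$ in $b_t$ and in $\partial_t(qq)$. The terms without $q^I_t$, including the transport term, come from the good pairs
\begin{gather*}
(\phi_t,\alpha_t),\quad(\phi_t,\di b),\quad((\alpha u)_t+c_tq+c\qt_t,\nabla\phi),\quad(\qt_t,cq),\\
(c_t,\nabla u),\quad(c_t,\nabla u\nabla u),\quad(c_t,qq),\quad(\nabla u_t,c_0),\quad(\nabla u_t,c\nabla u).
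\end{gather*}
What remains is $\di P_kq^I$ and the products $\tau^{-1}\Lambda^i(cq^I)\Lambda^jB$ with $B=\nabla\phi$ or $B=q$. Here $[B]_\flat\ls E$. By \eqref{ql} and the bounds for $\Lambda^jB$ in the proof of \eqref{T}, these terms are $O(\ell/\ep)$ in $L^2$. As $\int_0^\infty\ell/\ep\ls E(0)$, they contribute at most $CE(0)\sup\|P_k\phi\|$, which is absorbed.

\emph{Fourth equation.} The transport term is harmless, since $\tau\|\beta_t+\di(\beta u)\|_2\ls E$. By \eqref{T}, the commutators are bounded in $L^2$ by
\[
C\ep\big([\qt_t]_0[\beta_t]_1+[(\beta u)_t]_0[\nabla q]_1\big)\ls E\D_* .
\]
The layer term is $O(E\ell)$. From $\Lambda(\beta q)=\tau\beta_tq+\tau\beta H-q-\nabla\phi$ we get $[\Lambda(\beta q)]_0\ls E$. Therefore
\[
\|\Lambda^{k+1}(\beta M)\|\ls[\Lambda(\beta q)]_0[\nabla u]_2+\tau[\beta q]_2[\nabla u_t]_0\ls E\D .
\]

\emph{Initial values.} Clearly $\|P_kv(0)\|\ls E(0)$. Put $z=\qt+\nabla\phi$. Then $z(0)=0$ and $\qt_t=H-z/(\tau\beta)$. At $t=0$ we therefore have
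\begin{gather*}
P_0\qt=H,\qquad P_1\qt=\Lambda H-\beta^{-1}z_t,\\
P_2\qt=\Lambda^2H-\beta^{-1}\Lambda z_t-2\Lambda(\beta^{-1})z_t .
\end{gather*}
Here $\Lambda^iz_t=P_i\qt+\nabla P_i\phi$. Moreover $\ep\|\nabla P_i\phi\|\ls E$ for $i\le1$, and $\ep[H]_1\ls E^2$. Inductively $\ep\|P_k\qt(0)\|\ls E(0)$. Integration in time finishes the proof.
\end{proof}

Let $\{f\}=\|f\|+\ep\|P_0f\|+\ep\|P_1f\|$ be the part of $[f]_1$ without space derivatives.

\begin{lemma}\label{l2}
We have
\[
\la\{\nabla u\}\ra+\la\{v_t\}\ra+\la[\phi_t]_1\ra+\la\nabla\phi\ra+\sup\|\nabla(u,\phi)\|\ls K .
\]
\end{lemma}

\begin{proof}
The bounds for $\nabla u$ follow from \eqref{tr} and Lemmas \ref{l0} and \ref{l1}. Lemma \ref{l1} also bounds $\ep\sup\{v_t\}$, and $\eqref{N}_1$ gives $\la\{\sigma_t\}\ra\ls K$.

Next, \eqref{qt} gives $\la\nabla\phi\ra\ls K$. For $k=0,1$ it gives
\[
\nabla P_k\phi=-P_k\qt-P_{k+1}\qt-\Lambda^{k+1}\big((\beta-1)\qt_t-\beta H\big).
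\]
The last term is $O(E[\qt_t]_0+\ep E[q]_2)$ in $L^2$. By \eqref{qt0}, $\la\nabla P_k\phi\ra\ls K$. Now \eqref{tr} bounds $\sup\|\nabla\phi\|$.

Testing $\eqref{N}_3$ with $\phi_t$ gives
\[
C_v\|\phi_t\|^2=(q,\nabla\phi_t)+(N_3-Rd,\phi_t),
\]
so $\|\phi_t\|_{L^2L^2}\ls K$. For $k=0,1$ we apply $\ep P_k$ to $\eqref{N}_3$ and test with $\ep P_k\phi_t$. The function $\ep P_k(N_3-Rd-\di q^I)$ is $O(K)$ in $L^2L^2$, and
\[
-\tau\int_0^T(\di P_k\qt,P_k\phi_t)=\tau(P_k\qt,\nabla P_k\phi)\Big|_0^T-\int_0^T(P_{k+1}\qt,\nabla P_k\phi)\ls K^2 .
\]
Thus $\la\{\phi_t\}\ra\ls K$.

Testing $\eqref{N}_2$ with $u_t$ and using
\[
\int_0^T(\sigma,\di u_t)=(\sigma,d)\Big|_0^T-\int_0^T(\sigma_t,d)
\]
gives $\|u_t\|_{L^2L^2}\ls K$. For $k=0,1$ we apply $P_k$ to $\eqref{N}_2$ and test with $P_{k+1}u=\tau P_ku_t$. This gives
\[
\tau\|P_ku_t\|^2\ls\big(\|\nabla P_ku\|+\|P_k(\sigma+\phi)\|\big)\|\nabla P_{k+1}u\|+[N_2]_1^2 ,
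\]
and hence $\la\{u_t\}\ra\ls K$.

Finally, eliminating $\di q$ from \eqref{N} yields
\begin{equation}\label{W}
\Delta\phi=(1+\Lambda)(C_v\phi_t+Rd-N_3)+\di N_4,\qquad\partial_n\phi|_\Gamma=0 .
\end{equation}
Applying $\partial_0$, we find
\[
\ep\|\Delta\phi_t\|\ls\{\phi_t\}+\{\nabla u\}+[N_3]_1+\|\partial N_4\|_1 .
\]
So $\la\ep\nabla^2\phi_t\ra\ls K$ by \eqref{E1}. All terms of $[\phi_t]_1$ are now controlled.
\end{proof}

\begin{lemma}\label{l3}
We have $\sup([v]_2+[v_t]_0)\ls K$, and every term of $\D$ except $[q]_2$ is $O(K)$ in $L^2(0,T)$.
\end{lemma}

\begin{proof}
Step 1: Reduction. Put $Y_1=\|\nabla^2u\|_{L^2L^2}$. We have
\[
\ep Lu_t=\partial_0(u_t-N_2)+R\ep\nabla(N_1-d+\phi_t).
\]
So \eqref{E2} and Lemma \ref{l2} give $\|[u_t]_1\|_{L^2(0,T)}\ls K+Y_1$. Then \eqref{W} and \eqref{E1} give $\|\nabla\phi\|_{L^2H^2}\ls K+Y_1$. Hence
\begin{equation}\label{St}
-Lu+R\nabla\sigma=F,\qquad\|F\|_{L^2H^1}+\ep\|F\|_{L^2H^2}\ls K+Y_1,
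\end{equation}
where $F=N_2-u_t-R\nabla\phi$. For $m=2,3$ let
\[
\Xi_m=\ep^{2-m}K+\|F\|_{L^2H^{m-1}}+\|\nabla u\|_{L^2H^{m-1}} .
\]

Step 2: The Laplacian of $\sigma$. By \eqref{St}, $\nu\Delta d=R\Delta\sigma-\di F$. Therefore
\[
D\Delta\sigma+\tfrac R\nu\Delta\sigma=\tfrac1\nu\di F-\Delta u\cdot\nabla\sigma-2\nabla u:\nabla^2\sigma .
\]
In $H^{m-2}$ the last two terms are $O(\|\nabla u\|_2\|\nabla\sigma\|_{m-1})=O(\ep^{2-m}E\D)$. The energy estimate for this damped transport equation gives
\begin{equation}\label{lap}
\|\Delta\sigma\|_{L^\infty H^{m-2}}+\|\Delta\sigma\|_{L^2H^{m-2}}\ls\Xi_m .
\end{equation}

Step 3: The trace of $\sigma$. Let $\mathcal B$ be a ball containing $\Gamma$, and $\Omega'=\Omega\cap\mathcal B$. Choose $\chi\in C_c^\infty(\mathcal B)$ with $\chi=0$ and $\nabla\chi=n$ on $\Gamma$. Let
\[
\pi=R\sigma-(\nu-\mu)d-k(t),
\]
with $k(t)$ chosen so that $\int_{\Omega'}\pi=0$. Then $\mu\Delta u=\nabla\pi-F$. By Poincar\'e's inequality, $\pi$ is $O(\Xi_m)$ in $L^2H^{m-1}(\Omega')$.

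Solve $\Delta\pi_1=\Delta\pi$ in $\Omega'$ with $\pi_1=0$ on $\partial\Omega'$. By Step 2, $\pi_1$ is $O(\Xi_m)$ in $L^2H^m(\Omega')$. Following \cite{Cr}, set
\[
\zeta=2\mu\,u\cdot\nabla\chi-\chi(\pi-\pi_1).
\]
This function vanishes on $\partial\Omega'$, and the terms $\nabla\pi\cdot\nabla\chi$ cancel in $\Delta\zeta$:
\[
\Delta\zeta=2(\nabla\pi_1-F)\cdot\nabla\chi+4\mu\nabla u:\nabla^2\chi+2\mu\,u\cdot\nabla\Delta\chi-(\pi-\pi_1)\Delta\chi .
\]
Hence $\zeta$ is $O(\Xi_m)$ in $L^2H^{m+1}(\Omega')$.

On $\Gamma$ we have $u=0$. So $d=\partial_nu\cdot n=-\sigma_t$ and $\partial_n\zeta=2\mu d-\pi$ there. This means that
\[
(\nu+\mu)\sigma_t+R\sigma=k(t)-\partial_n\zeta\qquad\text{on }\Gamma .
\]
Consequently $\sigma$ is $O(\Xi_m)$ in $(L^\infty\cap L^2)(0,T;H^{m-1/2}(\Gamma)/\R)$.

Step 4: Absorption. We combine Steps 2 and 3 with \eqref{E3} and \eqref{E2}. The term $\|\nabla\sigma\|$ is controlled in $L^2(0,T)$ by \eqref{St}, and in $L^\infty(0,T)$ by interpolation and Lemma \ref{l0}. The result is
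\[
\|\nabla\sigma\|_{L^\infty H^{m-1}}+\|\nabla\sigma\|_{L^2H^{m-1}}+\|\nabla u\|_{L^2H^m}\ls\Xi_m .
\]
For $m=2$ the right side is $O(K+Y_1)$. Since $Y_1\le\eta\|\nabla u\|_{L^2H^2}+C_\eta K$ for every $\eta>0$, we get $Y_1\ls K$. Thus $\Xi_2\ls K$, and then $\ep\Xi_3\ls K$.

Step 5: The remaining terms. In $L^2(0,T)$ we bound successively
\begin{itemize}
\item $[\nabla u]_1$ and $[\nabla\phi]_1$ by \eqref{I1};
\item $[\sigma_t]_1$ by $\eqref{N}_1$, and $[\nabla\sigma]_1$ by \eqref{I1};
\item $[\nabla u]_2\ls[Lu]_1+\{\nabla u\}$ by \eqref{E2} and $\eqref{N}_2$;
\item $[\nabla u_t]_0$ by \eqref{I2}.
\end{itemize}

For the suprema, $\eqref{N}_2$ and \eqref{E2} bound $\|\nabla u\|_1$. The inequality \eqref{tr} bounds $\ep\|\partial^2\nabla u\|$, because
\[
\|\partial^2\nabla u\|\ls[\nabla u]_2+\|\nabla P_1u\|,\qquad\|\Lambda\partial^2\nabla u\|\ls[\nabla u_t]_0 .
\]
With Lemma \ref{l2} this gives $\sup[\nabla u]_1\ls K$. Now $\eqref{N}_1$ bounds $\ep[\sigma_t]_1$. Equation \eqref{W}, with Lemmas \ref{l1} and \ref{l2}, bounds $\|\nabla\phi\|_1+\ep\|\nabla\phi\|_2$. By \eqref{I1}, $\sup[\nabla v]_1\ls K$. Then \eqref{I2} and Lemmas \ref{l0} and \ref{l1} bound $[v_t]_0$ and $[v]_2$.
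\end{proof}

\begin{lemma}\label{l4}
We have $\la[q]_2\ra+\sup\|q\|_1\ls K$.
\end{lemma}

\begin{proof}
By $\eqref{N}_3$ and Lemma \ref{l3}, $\la[\di q]_1\ra+\sup\|\di q\|\ls K$. By \eqref{qt}, \eqref{ql} and Lemmas \ref{l0}--\ref{l2}, $\la\{q\}\ra+\sup\|q\|\ls K$. We apply \eqref{E1} to $q$, $\partial_0q$ and $\ep\partial_0^2q$. It then remains to prove
\[
\la[\omega]_1\ra+\sup\|\omega\|\ls K,\qquad\omega=\cu q .
\]
The curl of $\eqref{S}_4$ reads
\[
\tau\beta D\omega+\omega=F_5:=-\nabla\beta\times\Lambda q-\tau\sum_i\nabla(\beta u_i)\times\partial_iq+\tau\cu(\beta M).
\]
Clearly $\|F_5\|\ls E^2$. We claim that $[F_5]_1\ls E\D_*$. By \eqref{P}, the last two terms are bounded by a multiple of $\ep[\nabla(\beta u)]_1[\nabla q]_1+\tau[\beta q]_2[\nabla u]_2$.

For the first term use $\|\Lambda q\|_2+\|\partial\Lambda q\|_1\ls[q]_2$. This leaves only $\ep\nabla\beta\times\partial_0^2\Lambda q=\ep\nabla\beta\times P_2q$. Its norm is at most a multiple of
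\[
\ep\|\nabla\beta\|_2\|P_2\qt\|+\ep\|\nabla\beta\|_1\|P_2q^I\|_1\ls E\D_* .
\]

Write $\tau\beta D=\ep B\cdot\partial$ with $B=(\beta,\ep\beta u)$. Then $\ep\|\partial B\|_2+\ep\|\partial^2B\|_1\ls E$. So the commutators of $\tau\beta D$ with $\mathcal Q\in\{1,\partial,\ep\partial^2\}$, applied to $\omega$, are $O(E[\omega]_1)$ in $L^2$. Since $u|_\Gamma=0$, it follows that
\[
\tau\frac d{dt}\int\beta|\mathcal Q\omega|^2+\|\mathcal Q\omega\|^2\ls E^2\D_*^2 .
\]
Integration gives $\la[\omega]_1\ra\ls K$. For $\mathcal Q=1$ the right side may be replaced by $E^4$. Gronwall's inequality then gives $\sup\|\omega\|\ls E(0)+\delta^2$.
\end{proof}

Lemmas \ref{l1}, \ref{l3} and \ref{l4} show that $Y^2\ls E(0)^2+\delta Y^2$. This proves Proposition \ref{pro}. We turn to the symmetric case.

\begin{proposition}\label{prad}
In the setting of Theorem \ref{rad} there is $\delta_*>0$, independent of $\tau,\mu,\lambda,T$, such that every symmetric solution of class $2$ with $I_1\le\delta_*$ and $\delta:=\sup_{[0,T]}E_s\le\delta_*$ satisfies
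\[
Y:=\delta+\|\D_s\|_{L^2(0,T)}\ls I_1 .
\]
\end{proposition}

\begin{proof}
Let $K^2=I_1^2+\delta Y^2$. Now $H^1$ is an algebra contained in $L^\infty$. Symmetric vector fields $w$ are curl free, and $\|\nabla w\|_j\ls\|\di w\|_j$ if $w|_\Gamma=0$. The fields $u,q,\qt,\nabla\phi$ vanish on $\Gamma$. Further,
\begin{gather*}
M=-2(u\cdot x)q/|x|^2,\qquad\|q^I\|_2\ls I_1e^{-t/2\tau},\\
\|\Lambda q\|_1+\|y_t\|_1\ls\min\{E_s,\D_s\},\qquad E_s(0)\ls I_1 .
\end{gather*}
The last bound uses $\qt_t(0)=H(0)$.

Step 1: The time derivative. Put $\gamma=1/(\kappa\theta)$ and $\hat h=(\frac43\mu h+\lambda l)/\nu$. We divide the momentum equation by $p$, so that it reads
\begin{equation}\label{mom}
\frac{Du}{R\theta}+\nabla\sigma+\gamma\nabla\phi-\frac{\nu\hat h}p\nabla d=\nu c\nabla\phi\nabla u .
\end{equation}
We divide $\eqref{S}_3$ by $\alpha$ and differentiate the system in $t$. Then $W=(s,w,\psi,j)=(v_t,\qt_t)$ solves
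\begin{align*}
Ds+\di w&=g_1,\\
\tfrac1{R\theta}Dw+\nabla s+\gamma\nabla\psi-\tfrac{\nu\hat h}p\nabla\di w&=g_2+\sqrt\nu\,g_2',\\
\psi_t+\alpha^{-1}(b\cdot\nabla\psi+p\di w+\di j)&=g_3+g_3',\\
\tau\beta Dj+j+\nabla\psi&=g_4 .
\end{align*}
Here
\begin{align*}
g_1&=-u_t\cdot\nabla\sigma,\\
g_2&=-(\tfrac1{R\theta})_tu_t-(\tfrac u{R\theta})_t\cdot\nabla u-\gamma_t\nabla\phi,\\
g_2'&=\sqrt\nu\big((\hat h/p)_t\nabla d+(c\nabla\phi\nabla u)_t\big),\\
g_3+g_3'&=-(\tfrac b\alpha)_t\cdot\nabla\phi-(\tfrac p\alpha)_td-(\tfrac1\alpha)_t\di q+(\nu c\nabla u\nabla u+cqq)_t-\tfrac1\alpha\di q_t^I,\\
g_4&=\tau\big((\beta M)_t-\beta_t\qt_t-(\beta u)_t\cdot\nabla q-\beta u\cdot\nabla q_t^I\big).
\end{align*}
The coefficient of $qq$ may depend on $x$, with bounded derivatives. The function $g_3'$ collects the terms with $q_t^I$ that arise on splitting $q_t$ in $b_t$ and $(qq)_t$, together with the last term. Thus $g_2$ and $g_4$ vanish on $\Gamma$, and
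\[
\|(g_1,g_2,g_3,g_4)\|_{L^2H^1}+\|g_2'\|_{L^2L^2}+\|g_3'\|_{L^1H^1}\ls K .
\]

We test the four equations with $s$, $w$, $\frac{\gamma\alpha}p\psi$ and $\frac\gamma pj$. We also test the gradients of the scalar equations with $\nabla s$ and $\frac{\gamma\alpha}p\nabla\psi$, and the vector equations with $-\nabla\di w$ and $-\frac\gamma p\nabla\di j$. This is done on time difference quotients.

The highest-order coupling terms cancel pointwise. The terms with $Dw$, $Dj$, $j$, $g_2$ and $g_4$ are integrated by parts without boundary contributions. Each remainder contains a derivative of a coefficient, which is $O(\delta)$ in $L^\infty$. The factors $Dw$ and $\tau Dj$ in the remainders are bounded in $L^2$ by the equations. We obtain
\begin{equation}\label{W1}
\sup\|(s,w,\psi,\ep j)\|_1+\|j\|_{L^2H^1}+\sqrt\nu\|\nabla w\|_{L^2H^1}\ls K .
\end{equation}

Step 2: Dissipation. The system for $W$ has the form
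\begin{gather*}
s_t+\di w=n_1,\qquad w_t+R\nabla(s+\psi)=\nu\nabla\di w+n_2,\\
C_v\psi_t+R\di w+\di j=n_3+n_3',\qquad\tau j_t+j+\nabla\psi=n_4,
\end{gather*}
with $\|n_i\|_{L^2L^2}+\|n_3'\|_{L^1L^2}\ls K$. Let $A_1,A_2,A_3$ be the $L^2L^2$ norms of $\nabla\psi,\di w,\nabla s$. In the manner of \cite{SK}, we differentiate $\tau(j,\nabla\psi)$, $(\psi,\di w)$ and $(w,\nabla s)$ in time. With \eqref{W1} this gives, respectively,
\[
A_1^2\ls K^2+KA_2,\qquad A_2^2\ls K^2+A_1(K+A_1+A_3),\qquad A_3\ls K+A_1+A_2 .
\]
Hence $A_2\ls K+A_1$, and so $A_1+A_2+A_3\ls K$. Thus $\|\nabla v_t\|_{L^2L^2}\ls K$.

Step 3: Space derivatives. Since $S:\nabla u\ge0$, the identity in Lemma \ref{l0} gives $\sup\|(v,\ep q)\|+\|q\|_{L^2L^2}\ls K$. Say that a function is \emph{controlled} if it is $O(K)$ in $L^\infty L^2\cap L^2L^2$.

The gradients of $\eqref{N}_{1,3}$ show that $\nabla d$ and $\nabla\di q$ are controlled. The equations themselves bound $\sup\|(d,\di q)\|$. Since $\|\di q\|^2\le\|q\|\|\nabla\di q\|$, the function $\di q$ is controlled too. By \eqref{qt}, $\Delta\phi$ is controlled. It follows that $\sup\|(u,\phi,q)\|_2+\|q\|_{L^2H^2}\ls K$.

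The divergence of \eqref{mom}, combined with the Laplacian of $\eqref{S}_1$, gives
\[
\tfrac{\nu\hat h}pD\Delta\sigma+\Delta\sigma=F_6,\qquad\|F_6\|\ls\|d_t\|+\|\Delta\phi\|+E_s\min\{E_s,\D_s\}.
\]
The energy estimate and Gronwall's inequality show that $\Delta\sigma$ is controlled. For symmetric scalars $\|\nabla^2f\|\ls\|\Delta f\|+\|\nabla f\|$, so $\sup\|\sigma\|_2\ls K$.

Now Step 2 applies to $W=U$. Indeed, it used only the bounds in \eqref{W1} for the supremum, for $j$, and for $\nu\nabla\di w$. It gives $\|\nabla v\|_{L^2L^2}\ls K$, and \eqref{N} then bounds $\|v_t\|_{L^2L^2}$. Altogether $Y\ls K$, which proves the proposition.
\end{proof}

\section{Proof of the main theorems}

\textbf{Proof of Theorem \ref{main}.}
The function $E$ is continuous, and by $\eqref{S}_4$ it bounds $\|U\|_{(3)}$ for fixed $\tau$. The state at any time of existence satisfies Assumption \ref{ass}. If $\epsilon_0$ is small, Proposition \ref{pro} keeps $E$ below $\delta_*$ and below the threshold of Theorem \ref{loc}. So the solution can be continued in steps of fixed length, and \eqref{est} holds.

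Let $\Omega$ be bounded and assume \eqref{norm}. Conservation of mass and energy gives $|\int\sigma|+|\int\phi|\ls\|(v,\ep q)\|^2$. By Poincar\'e's inequality $\|v\|\ls\D$, and hence $E\ls\D$. Applying \eqref{est} from time $s$ on gives
\[
(t-s)E(t)^2\ls\int_s^tE^2\ls E(s)^2 .
\]
This implies exponential decay.

For the last assertion put $\|f\|_{j,m}=\|f\|_j+\ep^m\|f\|_{j+m}$. This norm is equivalent to $\sum_{i\le m}\|(\ep\nabla)^if\|_j$. For $j\le2$, Leibniz' rule gives
\[
\|AB\|_{j,m}\ls\|A\|_{2,m}\|B\|_{j,m},\qquad\|AB\|_{0,m}\ls\|A\|_{1,m}\|B\|_{1,m}.
\]
Also $\ep\|A\|_{j+1,m}\ls\|A\|_{j,m+1}$. We claim that at $t=0$, for $k=0,1,2$ and $m=4-2k$,
\[
\sum_{i\le k}\big(\|\Lambda^iv\|_{2,m}+\|\Lambda^iq\|_{1,m+1}\big)\ls I_0 .
\]
For $k=0$ this is the hypothesis. If it holds for $k$, solve \eqref{S} for $v_t$ and $\Lambda q$ and apply $\Lambda^k$. This gives
\[
\|\Lambda^kv_t\|_{0,m}+\|\Lambda^{k+1}q\|_{1,m}\ls I_0 .
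\]
For $k\le1$ the claim for $k+1$ follows, since $\|\Lambda^{k+1}v\|_{2,m-2}\ls\|\Lambda^kv_t\|_{0,m}$. These bounds contain all terms of $E(0)$, and they show that $U^{(j)}\in H^{3-j}$.\qed

\medskip
\textbf{Proof of Theorem \ref{rad}.}
By Proposition \ref{prad}, $E_s\ls I_1$ as long as the solution exists. For fixed parameters, $E_s$ and the equations bound all terms of $\|U\|_{(2)}$ except $\|u_{tt}\|$. We differentiate $\eqref{S}_2$ twice in $t$. The product rules in the proof of Theorem \ref{loc} give
\[
\|\partial_t^2(F_2-R\nabla(\sigma+\phi))\|_{H^{-1}}\le C\delta\nu\|\nabla u_{tt}\|+C(\tau,\nu)(1+\|u_{tt}\|).
\]
Testing with $u_{tt}$ and using Gronwall's inequality, we see that $\|u_{tt}\|$ is bounded on bounded time intervals. Theorem \ref{loc} therefore continues the solution for all times.\qed

\medskip
\textbf{Proof of Theorem \ref{neg}.}
Let $A=-\Delta$ be the Neumann Laplacian on $L^2(\Omega)$, and put
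\[
m(z)=1+(\lambda+R)z+\frac{R^2z}{C_v+z/(1+\tau)} .
\]
Since $m(z)\simeq1+z$ for $z\ge0$, the operator $m(A)$ is an isomorphism from $\{\pi\in H^2:\partial_n\pi|_\Gamma=0\}$ onto $L^2$. This space contains functions whose trace is not locally constant on $\Gamma$. So the bounded map
\[
L^2(\Omega)\ni f\mapsto\nabla m(A)^{-1}f|_\Gamma\in L^2(\Gamma)
\]
is not zero. By density it does not vanish at some $\sigma_*\in C_c^\infty(\Omega)$.

Suppose that a subsequence of $U_j/\delta_j$ is bounded in $L^\infty(0,\infty;H^2)$. By the equations, $\partial_tU_j=O(\delta_j)$ in $L^2$, and the right sides of \eqref{N} are $O(\delta_j^2)$ in $L^2$. A weak-$*$ limit $U$ therefore solves \eqref{N} with $\mu=0$ and $N_i=0$. It satisfies \eqref{bc} with $U_0=(\sigma_*,0,0,0)$.

The function $\hat U=\int_0^\infty e^{-t}U\,dt\in H^2$ satisfies
\begin{gather*}
\hat\sigma+\di\hat u=\sigma_*,\qquad\hat u=\nabla\pi,\qquad\pi:=\lambda\di\hat u-R(\hat\sigma+\hat\phi),\\
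C_v\hat\phi+R\di\hat u+\di\hat q=0,\qquad(1+\tau)\hat q=-\nabla\hat\phi .
\end{gather*}
The boundary conditions put $\pi$ and $\hat\phi$ in the domain of $A$. Eliminating $\hat\sigma$ and $\hat\phi$ gives $m(A)\pi=-R\sigma_*$. Hence $\hat u|_\Gamma=\nabla\pi|_\Gamma\ne0$, which contradicts the no-slip condition.\qed

\medskip
\textbf{Proof of Theorem \ref{rel}.}
By \eqref{qt} and Proposition \ref{pro},
\[
r:=q+\nabla\phi=q^I+\tau\mathcal R,\qquad\mathcal R=\beta(H-\qt_t),\qquad\|\mathcal R\|_{L^2L^2}\ls E(0),
\]
and $\mathcal R\cdot n|_\Gamma=0$. Multiplying $\eqref{S}_3$ by $\kappa/\rho$ gives
\[
C_v\phi_t+Rd-\Delta\phi=c_0(v)(\Delta\phi,\nabla v)+c(v)\nabla u\nabla u+\mathcal G .
\]
This is the Navier-Stokes-Fourier temperature equation, up to the error
\[
\mathcal G=-\tfrac\kappa\rho\di r+cq\cdot r+\tau cqq\,(\phi_t,\nabla v).
\]
Put $\|\zeta\|_\sharp=\|\nabla\zeta\|+\|\zeta\|_{L^6}$. Integrating the term $\di\mathcal R$ by parts, we find
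\[
|(\mathcal G,\zeta)|\ls e^{-t/2\tau}\|\zeta\|+\tau(\|\mathcal R\|+\D)\|\zeta\|_\sharp .
\]

Take two solutions $U,U'$ with relaxation times $\tau'\le\tau$. Let $\mathfrak d$ be the sum of their functions $\D+\|\mathcal R\|$, so that $\int_0^\infty\mathfrak d^2\ls1$. Write $z=v-v'=(z_1,z_2)$, where $z_1=\sigma-\sigma'$. Both solutions satisfy
\[
\|v\|_{L^\infty}+\|\nabla v\|_{L^3}+\|\nabla^2(u,\phi)\|_{L^3}\ls\mathfrak d .
\]
In the exterior case this follows from Sobolev's inequality, and in the bounded case from $E\ls\D$. Moreover,
\[
\|z_2\|_\sharp\ls\|\nabla z_2\|+\mathfrak d(\|z\|+\tau).
\]
For exterior $\Omega$ this is again Sobolev's inequality. For bounded $\Omega$ use Poincar\'e's inequality: by \eqref{norm}, $\int\phi$ is the integral of a function of $v$ vanishing to second order, plus $O(\tau\|q\|^2)$.

We test $Dz_1+\di(u-u')=-(u-u')\cdot\nabla\sigma'$ with $R\rho z_1$. The weight $\rho$ removes the term $d\,z_1^2$. We test the other two difference equations with $z_2$, integrating $c_0\nabla^2z_2$ and $c_0\nabla z_1$ by parts. For
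\[
\mathfrak e=\int\big(R\rho z_1^2+|u-u'|^2+C_v(\phi-\phi')^2\big)dx
\]
H\"older's inequality gives
\[
\mathfrak e'+C^{-1}\|\nabla z_2\|^2\ls\big(\epsilon_0\|\nabla z_2\|+\mathfrak d\|z\|+\tau\mathfrak d\big)\|z_2\|_\sharp+e^{-t/2\tau}\|z\| .
\]
After decreasing $\epsilon_0$ if necessary, the right side may be replaced by $\mathfrak d^2(\mathfrak e+\tau^2)+e^{-t/2\tau}\mathfrak e^{1/2}$. By Gronwall's inequality,
\[
\sup_{t\ge0}\|z\|+\|\nabla z_2\|_{L^2(0,\infty;L^2)}\ls\|z(0)\|+\tau .
\]
So $v^\tau$ is a Cauchy family. By \eqref{est} it converges to some $\bar v$ in $C_b([0,\infty);H^s)$ for every $s<2$, and weakly-$*$ in $L^\infty H^2$. Since $\mathcal G\to0$ in distributions, $\bar v$ solves the limit problem. Letting $\tau'\to0$ and using $\qt+\nabla\phi=\tau\mathcal R$ gives the error estimate.

To prove optimality, take $0\ne\chi\in C_c^\infty(\Omega)$, $q_0=\delta\nabla\chi$, $\sigma_0=0$ and $u_0=0$. Let $\phi_0=0$ if $\Omega$ is exterior. Otherwise let $\phi_0$ be the constant of size $O(\tau\delta^2)$ for which \eqref{norm} holds. Then $\bar v=0$, $E(0)\ls\delta$ and $\sup\|v^\tau\|\ls\tau$.

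We test $\eqref{sys}_3$ with $\chi$ on $0\le t\le\tau$ and insert $q=q^I-\nabla\phi+\tau\mathcal R$. This gives
\[
C^{-1}\delta\tau\le\int_0^\tau(q^I,\nabla\chi)\,dt\ls\|v^\tau(\tau)\|+\delta^2\tau+\tau^{3/2}.
\]
For a fixed small $\delta$ we conclude that $\|v^\tau(\tau)\|\gtrsim\delta\tau$ as $\tau\to0$.\qed

\end{document}
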